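\documentclass[12pt]{article}
\usepackage{natbib,amsmath,amssymb}
\newcommand{\vY}{{\bf Y}}\newcommand{\vX}{{\bf X}}\newcommand{\vC}{{\bf C}}
\newcommand{\vF}{{\bf F}}\newcommand{\vU}{{\bf U}}\newcommand{\ve}{{\bf e}}
\newcommand{\calF}{{\cal F}}\newcommand{\calG}{{\cal G}}\newcommand{\GG}{\mathbb{G}}
\DeclareMathOperator*{\argmin}{arg\,min}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{defi}{Definition}
\newtheorem{rmk}{Remark}
\newtheorem{prp}{Proposition}
\begin{document}

\title{Cross-Validation with Refitting for Nonconvex Penalized Estimators, with Application to Sparse Reduced-rank Varying-Coefficient Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sparse reduced-rank models for genetic data are usually tuned by cross-validation and then refitted on the whole sample. General oracle inequalities for cross-validation cover only the fits computed on the training folds, and their extensions to the refit rely on stability, which nonconvex estimators often lack. We show that stability is not needed. For any bounded loss, any class of $N$ candidates and any penalty scaled by the inverse square root of the sample size, the empirical risk minimizer computed from $n$ observations has expected risk at most that of the minimizer computed from a fixed fraction of them, plus $O(\log N/n)$. This remainder is optimal, and no other power of the sample size can be used to scale the penalty. A localized version for infinite classes and unbounded losses gives an oracle inequality with leading constant one for $V$-fold cross-validation followed by refitting. We apply it to the choice of rank, sparsity, number of knots and penalty level in multivariate varying-coefficient models, with a diverging number of relevant predictors and no eigenvalue condition on their covariance matrix.

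\vspace{0.5cm}
\noindent\textbf{Short title:} Refitting after cross-validation
\end{abstract}

\section{Introduction}

\cite{lianma} analyzed data from the Framingham Heart Study in which 15 phenotypes of 292 subjects are regressed on a large number of SNPs, with effects that vary with the level of sedentary activity. Their estimator combines splines, a rank constraint and the group SCAD penalty \citep{fanli}, extending the linear methods of \cite{bunea12} and \cite{chenhuang}. The rank and the penalty level were chosen by five-fold cross-validation, and the optimality of this choice was left as an open question. The difficulty lies in the customary last step. Cross-validation scores models trained on four fifths of the subjects, but the model that gets reported is trained on all of them. For a nonconvex criterion these can be entirely different models \citep{breiman,shetran}.

This gap is present in the general theory of cross-validation, surveyed by \cite{arlot}. Oracle inequalities for arbitrary estimators have long been available \citep{gyorfi,vdv}, but they concern the fits computed on the training folds, or aggregates of these fits \citep{maillard}. \cite{lecue} showed that the refit of an arbitrary algorithm can fail, and gave a guarantee under a stability assumption. The refit has also been analyzed for particular linear or convex methods, such as linear smoothers \citep{li87} and the lasso \citep{homrig,clc,miolane}. For sparse reduced-rank regression, \cite{shetran} pointed out the inconsistency among the training fits and proposed a different procedure that holds the selected pattern fixed across folds. To our knowledge, no oracle inequality is available for the refit over general nonconvex classes.

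Refitting rests on the belief that more data do not hurt. Whether learning curves are monotone was posed as an open problem by \cite{viering}, and \cite{loog} showed that for empirical risk minimization they need not be. Later work modified the learner to enforce monotonicity \citep{mhammedi,bousquet} or proved it in specific parametric models \citep{sellke}. Comparing upper bounds on the risk at two sample sizes says nothing about the question, since the actual risks may lie far below the bounds.

We show that the belief is correct up to a term of smaller order. For a bounded loss and a class of size $N$, for which the worst-case excess risk is of order $\sqrt{\log N/n}$, doubling the sample cannot increase the expected risk by more than a constant times $\log N/n$. No convexity, uniqueness or stability is assumed, and the criterion may contain an arbitrary penalty, provided that it is scaled by $n^{-1/2}$. The reason is that, after normalization, the random part of the criterion is nearly the same Gaussian process at every sample size. Only the weight on the population risk changes, and increasing this weight cannot increase the risk of the minimizer.

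Describing the error of an estimator through the value of a perturbed optimization problem is an idea used for convex problems by \cite{chatterjee} and \cite{vdgw}. The Gaussian approximation that we need belongs to the line of work from \cite{cck} to \cite{cckk}. Its proof adapts to expected maxima the implicit entropy correction and the log-concavity argument that \cite{hecheng} developed for rectangle probabilities.

Section 2 gives the comparison between sample sizes and the resulting oracle inequality. Section 3 applies them to sparse reduced-rank varying-coefficient models. Section 4 contains two examples, which show that the remainder and the scaling of the penalty cannot be changed. In particular, the usual practice of keeping the same penalty on the folds and on the full sample can lose an unbounded factor. Section 5 discusses the limitations of the results, and the proofs of the theorems are in the Appendix.

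\section{Penalized Estimation with Refitting}

\subsection{Setup and Estimation Approach}

Let $Z_1,\ldots,Z_n$, $n\ge3$, be i.i.d. copies of $Z$. A model is a set $\calF$ with an integrable loss $\rho_f(z)$ for each $f\in\calF$, together with a penalty $J:\calF\to[0,\infty)$. Fix a reference loss $\rho_*$, for example that of the Bayes rule, and put
$$g_f=\rho_f-\rho_*,\qquad L(f)=Eg_f(Z).$$
We assume that the excess risk $L(f)$ is nonnegative. For a set $A\subseteq\{1,\ldots,n\}$, the estimator is any measurable choice of
\begin{equation}\label{eqn:min}
\hat f_A\in\argmin_{f\in\calF}\Big\{\frac1{|A|}\sum_{i\in A}\rho_f(Z_i)+\frac{J(f)}{\sqrt{|A|}}\Big\},
\end{equation}
which is assumed to exist. We write $\hat f$ when $A$ is the whole sample. Taking $J=0$ gives constrained estimators, such as best subset selection and reduced-rank regression.

Now suppose there are $M$ candidate models $(\calF_\alpha,J_\alpha)$ with a common reference loss. Split the indices into $V\ge2$ folds $I_1,\ldots,I_V$ of equal size, and let $A_k$ be the complement of $I_k$. Cross-validation selects
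$$\hat\alpha\in\argmin_\alpha\ \sum_{k=1}^V\sum_{i\in I_k}\rho_{\hat f_{\alpha,A_k}}(Z_i),$$
and the final estimator is the refit $\hat f_{\hat\alpha}$. As in the classical oracle inequalities, the benchmark is the best average excess risk of the training fits,
$$\min_\alpha\bar L(\alpha),\qquad \bar L(\alpha)=\frac1V\sum_{k=1}^VL(\hat f_{\alpha,A_k}).$$
The scaling in (\ref{eqn:min}) does not restrict the full-sample estimator, since $J$ may depend on $n$. It only requires that the penalty added to the average loss be multiplied by $\sqrt{V/(V-1)}$ on the training folds. For five folds this factor is about $1.118$.

\subsection{Nonasymptotic Analysis}

We measure complexity by a bracketing condition.

\begin{defi}
A set $\calG\subseteq\calF$ is $(\nu,b,H)$-regular, where $b>0$ and $H\ge1$, if there are at most $e^H$ pairs of functions $(\bar g_j,w_j)$ with
$$|\bar g_j|\le b,\qquad {\rm Var}\,\bar g_j(Z)\le\nu,\qquad w_j\ge0,\qquad E\exp\{w_j(Z)/b\}\le1+1/n,$$
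such that every $f\in\calG$ satisfies $|g_f-\bar g_j|\le w_j$ for some $j$.
\end{defi}

If all losses take values in $[0,1]$, a class of size $N\ge3$ is $(1,1,\log N)$-regular. So is a class that can be covered by $N$ brackets of $L_1$-width $1/(2n)$. Sub-exponential losses are handled by truncation in Appendix B. In this section $C$ and $C_0$ denote absolute constants.

\begin{thm}\label{thm:mono} (Approximate monotonicity in the sample size)
Let $|A|=m$ with $1\le m<n$, and put $V=n/(n-m)$.
\begin{itemize}
\item[(i)] If $\calF$ is $(\nu,b,H)$-regular, then
$$EL(\hat f)\le EL(\hat f_A)+CV\frac{bH}{\sqrt{nm}}.$$
\item[(ii)] Let $\calG\subseteq\calF$ be $(\nu,b,H)$-regular and $x\ge1$. With probability at least $1-e^{-x}$, if $\hat f$ and $\hat f_A$ both belong to $\calG$, then
$$L(\hat f)\le L(\hat f_A)+CV\Big\{\sqrt{\frac{\nu x}{n}}+\frac{b(H+x)}{\sqrt{nm}}\Big\}.$$
\end{itemize}
\end{thm}

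The term $\sqrt{\nu H/n}$, which is the order of the uniform deviation of the empirical risk, appears in neither bound. The bounds are also free of $J$. If (\ref{eqn:min}) is solved only to within $\zeta$ of its minimum, the same proof adds $4V\zeta$ to their right sides.

For cross-validation, fix $x\ge1$ and $t_0>0$. Put $y=x+\log(Mn)$ and $\calF_\alpha(t)=\{f\in\calF_\alpha:L(f)\le t\}$. We use the following conditions.
\begin{itemize}
\item[(c1)] For every $\alpha$ and $t\ge t_0$, the set $\calF_\alpha(t)$ is $(\nu_\alpha(t),b_\alpha(t),H_\alpha)$-regular.
\item[(c2)] The numbers $\epsilon\in[0,1]$ and $\Delta_\alpha\ge t_0$ satisfy, for every $\alpha$ and $t\ge t_0$,
$$C_0V\Big\{\sqrt{\frac{\nu_\alpha(t)y}{n}}+\frac{b_\alpha(t)(H_\alpha+y)}{n}\Big\}\le\epsilon t+\Delta_\alpha .$$
\end{itemize}
Condition (c1) lets the variance and the size of the losses shrink with the excess risk, which is what produces fast rates. Condition (c2) merely defines the remainder $\Delta_\alpha$.

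\begin{thm}\label{thm:cv} (Oracle inequality for the refit)
Suppose (c1) and (c2) hold with $C_0$ large enough. With probability at least $1-e^{-x}$, if none of the fits $\hat f_\alpha$, $\hat f_{\alpha,A_k}$ has excess risk above $2^nt_0$, then
$$L(\hat f_{\hat\alpha})\le\min_\alpha\big\{(1+\epsilon)\bar L(\alpha)+\Delta_\alpha\big\}+\Delta_{\hat\alpha}.$$
\end{thm}

\begin{rmk}
Suppose all losses take values in $[0,1]$ and every $\calF_\alpha$ is $(1,1,H)$-regular. Taking $t_0=1/n$ and $\epsilon=0$ gives, with probability at least $1-e^{-x}$,
$$L(\hat f_{\hat\alpha})\le\min_\alpha\bar L(\alpha)+CV\big\{\sqrt{y/n}+H/n\big\}.$$
The first remainder is the usual cost of validation. For fixed $V$, refitting therefore costs nothing more in order when $H\le\sqrt n$. This covers classification, and bounded losses for discrete or mixed responses.
\end{rmk}

\section{Reduced-rank Varying-Coefficient Regression}

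Let $Z=(\vY,W)$, where $W=(\vX,T)\in R^p\times[0,1]$, and suppose
$$\vY=f^*(W)+\ve\in R^q,\qquad f^*(W)=\vF^*(T)^T\vX,$$
for a $p\times q$ matrix $\vF^*$ of coefficient functions. An intercept is counted as one of the predictors. We write $|\cdot|$ for the Euclidean or Frobenius norm and take $\rho_f=|\vY-f(W)|^2$ and $\rho_*=|\ve|^2$. Under the conditions below, $L(f)=E|f(W)-f^*(W)|^2$.

Each coefficient function is approximated by $K$ B-splines of a fixed order with equally spaced knots. The spline coefficients form a $pK\times q$ matrix $\vC$, with one $K\times q$ block $\vC_j$ for each predictor. A candidate $\alpha$ specifies $K$, a size $1\le s\le p$, a rank $1\le r\le\min(sK,q)$ and a penalty $J_\alpha\ge0$ with $J_\alpha(0)=0$. The class $\calF_\alpha$ consists of the functions for which $\vC$ has rank at most $r$ and at most $s$ nonzero blocks. With $J_\alpha=\sqrt n\sum_jp_\lambda(|\vC_j|)$, where $p_\lambda$ is the SCAD penalty, the full-sample criterion is that of \cite{lianma} with a cap on the number of selected predictors.

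Let $\|\cdot\|_{\psi_1}$ and $\|\cdot\|_{\psi_2}$ denote the sub-exponential and sub-Gaussian norms. We assume the following for some constant $\kappa\ge1$.
\begin{itemize}
\item[(s1)] The density of $T$ lies between $1/\kappa$ and $\kappa$. There is a positive definite matrix $\Sigma$ such that, conditionally on $T$ and for all $a\in R^p$, $E(a^T\vX)^2\ge a^T\Sigma a/\kappa$ and $\|a^T\vX\|_{\psi_2}\le\kappa(a^T\Sigma a)^{1/2}$.
\item[(s2)] Conditionally on $W$, the error has mean zero, and all unit vectors $a\in R^q$ satisfy $E(a^T\ve)^2\ge\sigma^2/\kappa$ and $\|a^T\ve\|_{\psi_2}\le\kappa\sigma$.
\item[(s3)] The function $\Sigma^{1/2}\vF^*$ has H\"older norm of order $d>0$ at most $R$, with values measured in Frobenius norm. The spline order is at least $d$.
\end{itemize}
Nothing is assumed about the size of the eigenvalues of $\Sigma$ or of its submatrices, and there is no condition on signal strength. The errors may be correlated and heteroscedastic. The true coefficients need not be sparse or of low rank.

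Let $K_0$ be at least as large as every candidate $K$ and as $(nR^2/\sigma^2)^{1/(2d+1)}$. Define
$$H_\alpha=r(sK+q)\log n+s\log(ep/s),\qquad \bar H=\max_\alpha H_\alpha,$$
$$\omega=\frac{V^2K_0(\bar H+y)\log^2n}{n}.$$
In this section the positive constants $c$ and $C$ depend only on $\kappa$, $d$ and the spline order.

\begin{thm}\label{thm:vc} (Optimality of cross-validation)
Suppose (s1)--(s3) hold and $0<\epsilon\le1$. Each of the following holds with probability at least $1-2e^{-x}$.
\begin{itemize}
\item[(i)] For arbitrary penalties, if $\omega\le c\epsilon^2$, then
$$L(\hat f_{\hat\alpha})\le(1+\epsilon)\min_\alpha\bar L(\alpha)+\frac{C\sigma^2(V^2y+\omega\bar H)}{\epsilon n}.$$
\item[(ii)] If all $J_\alpha=0$ and $\omega\log^2(np)\le c\epsilon^2$, then
$$L(\hat f_{\hat\alpha})\le(1+\epsilon)\min_\alpha\bar L(\alpha)+\frac{C\sigma^2V^2y}{\epsilon n}.$$
\item[(iii)] If all $J_\alpha=0$ and $\omega\log^2(np)\le c$, then
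$$L(\hat f_{\hat\alpha})\le C\min_\alpha\Big[\inf_{f\in\calF_\alpha}L(f)+\frac{\sigma^2}{n}\big\{r(sK+q)+s\log(ep/s)+V^2y\big\}\Big].$$
\end{itemize}
\end{thm}

\begin{rmk}
Let $V$ and $x$ be fixed and let $M$ be polynomial in $n$. In (ii), the refit matches the benchmark up to a factor $1+o(1)$ whenever $\omega\log^2(np)\to0$ and the benchmark is of larger order than $\sigma^2\log n/n$. Part (i) covers the choice of $r$ and $\lambda$ for SCAD. For example, if $s$, $q$, $R$ and $\sigma$ are fixed, $K_0\asymp n^{1/(2d+1)}$, $\log p=O(K_0)$ and $d>1/2$, its remainder is $o(n^{-2d/(2d+1)})$.
\end{rmk}

\begin{rmk}
Suppose $\vF^*$ has $s$ nonzero rows, and that they lie in a fixed $r$-dimensional subspace of $R^q$. Linear spline approximation \citep{deboor} preserves both properties, so the infimum in (iii) is at most $CR^2K^{-2d}$ for the candidate $(s,r,K)$. For fixed $s$ and $R^2\asymp q$ this gives the rate $(q+K)r/n+qK^{-2d}$ of \cite{lianma}, plus a logarithmic term divided by $n$. Here it is attained with all tuning parameters chosen from the data, and $s$ is allowed to diverge.
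\end{rmk}

\section{Examples}

\subsection{The Size of the Remainder}

For $m=n/2$, Theorem \ref{thm:mono} bounds the increase in risk by $C\log N/n$. This order is attained.

\begin{prp}
Let $1\le k\le4n$ and $|A|\le n/2$. There is a classification problem with $2^k$ classifiers in which empirical risk minimization satisfies $EL(\hat f)\ge EL(\hat f_A)+k/(576n)$.
\end{prp}
\textbf{Proof.} Let $X$ take each of the values $1,\ldots,k$ with probability $1/(4n)$, and let the label be 1 with probability $1/3$ at these points. Otherwise $X=0$ and the label is 0. Take all classifiers that predict 0 at $X=0$, and break ties in favor of predicting 0. Predicting 1 at a point $j\ge1$ adds $1/(12n)$ to the excess risk. The full-sample fit does so if exactly one observation falls at $j$ and it has label 1. This has probability $\frac1{12}(1-\frac1{4n})^{n-1}\ge\frac1{16}$. The fit on $A$ does so only if some observation in $A$ falls at $j$ with label 1, which has probability at most $1/24$. Summing over $j$ gives the result. \hfill$\Box$

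\subsection{The Scaling of the Penalty}

Replace $|A|^{-1/2}$ in (\ref{eqn:min}) by $|A|^{-\gamma}$, where $0\le\gamma\le1$. The choice $\gamma=0$ adds the same penalty to the average loss on every sample, as is usual for the lasso and SCAD. The choice $\gamma=1$ adds the same penalty to the total loss, as in AIC. Consider the model with an intercept only: $\vY\sim N(\mu,{\bf I}_q)$, $f\in R^q$ and $J(f)=\lambda1\{f\ne0\}$. Let $q\to\infty$ and $n=Vq^2$.

\begin{prp}\label{prp:scale}
If $\gamma\ne1/2$, then for every sufficiently large fixed $V$ there are a constant $\Gamma>1$ and sequences $\mu$ and $\lambda$ such that
$$L(\hat f)/L(\hat f_{A_k})\to\Gamma\quad\mbox{in probability, for every }k,$$
while $L(\hat f_{A_k})$ is of order $q/n$. If $\gamma=0$ or $\gamma=1$, this is possible for every $V\ge2$ and every $\Gamma>1$.
\end{prp}
\textbf{Proof.} Put $u=V/(V-1)$, $|\mu|^2=aq/n$ and $\lambda=\tau qn^{\gamma-1}$, with $a,\tau>0$ fixed. The fit on $A$ is the sample mean $\bar\vY_A$ if $n|\bar\vY_A|^2/q>\tau(n/|A|)^\gamma$, and is zero if the reverse inequality holds. The left side is $a+n/|A|+o_p(1)$. Thus, in the limit, the full sample keeps the mean when $\tau<a+1$, and the training folds keep it when $\tau<(a+u)u^{-\gamma}$. In units of $q/n$, the limiting losses are 1 for the full-sample mean, $u$ for a training mean, and $a$ for zero.

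The second threshold exceeds the first exactly when $a<a_\gamma=(u-u^\gamma)/(u^\gamma-1)$, where $a_0=\infty$. Choose $\tau$ strictly between the two thresholds. If $u<a<a_\gamma$, only the folds keep the mean, and $\Gamma=a/u$. If $a_\gamma<a<1$, only the full sample keeps it, and $\Gamma=1/a$. As $V\to\infty$ we have $u\to1$ and $a_\gamma\to(1-\gamma)/\gamma$, so one of these ranges is nonempty. The last claim follows from $a_0=\infty$ and $a_1=0$. \hfill$\Box$

In this example the remainder in Theorem \ref{thm:vc}(i) is $o(q/n)$, so that result fails for every exponent other than $1/2$. When $\gamma=0$, the harmful values $\tau\in(a+1,a+u)$ are the largest ones for which the folds keep the mean. They are therefore the values favored by the common rule of breaking ties toward the largest penalty.

\section{Conclusion and Discussion}

We have shown that refitting after cross-validation is justified for penalized empirical risk minimization with no convexity or stability assumption. The only change to current practice is a known factor multiplying the penalty on the training folds. Without this factor the refit can be much worse than every fit that was validated.

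The results have three limitations. First, they concern global minimizers, or fits with a small optimization error. They do not cover an arbitrary stationary point of an alternating algorithm. Second, the benchmark is the best model trained on $(V-1)n/V$ observations. We do not claim a comparison with the best full-sample fit, because the risk of a nonconvex estimator can drop abruptly as the sample grows. Third, the remainder grows with $V$ and requires the complexity to be small relative to $n$, so leave-one-out cross-validation and interpolating models are excluded. We do not know whether the factor $V$ in Theorem \ref{thm:mono}(i) can be removed.

\section*{Appendix A: Proof for Theorems \ref{thm:mono} and \ref{thm:cv}}

The value of $C$ may change from line to line. We use two standard results. The first is that marginals of log-concave functions are log-concave \citep{prekopa}. The second is Bernstein's inequality for martingales \citep{freedman}: if the increments are bounded by $b$ and the conditional variances sum to at most $\nu$, the martingale is at most $C(\sqrt{\nu x}+bx)$ in absolute value with probability at least $1-e^{-x}$, for $x\ge1$.

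\begin{lem}\label{lem:gauss}
Let $\xi,\xi_1,\xi_2,\ldots$ be i.i.d. centered vectors in $R^N$ with $\|\xi\|_\infty\le b$ and coordinate variances at most $\nu$. Let $G$ be centered Gaussian with the same covariance $\Omega$, let $S_k=\xi_1+\cdots+\xi_k$, and let $H\ge\max(1,\log N)$. For $a\in R^N$ and $n\ge1$ put
$$U=\max_j(a+S_n)_j,\qquad \Phi=E\max_j(a+\sqrt nG)_j.$$
Then $|EU-\Phi|\le CbH$. For $x\ge1$, with probability at least $1-e^{-x}$,
$$|U-\Phi|\le C\{\sqrt{n\nu x}+b(H+x)\}.$$
\end{lem}
\textbf{Proof of Lemma \ref{lem:gauss}.}
Let $\beta=1/(400b)$ and $\Psi(z)=\beta^{-1}\log\sum_je^{\beta z_j}$, so that $0\le\Psi(z)-\max_jz_j\le400bH$. For $\tau\ge0$ put $u_\tau(z)=E\Psi(z+\sqrt\tau G)$ and $\pi=\nabla u_\tau$. The $\pi_j$ are positive and sum to one, and
$$\partial_\tau u_\tau=\tfrac12{\rm tr}(\Omega\nabla^2u_\tau),\qquad 0\preceq\nabla^2u_\tau\preceq\beta\,{\rm diag}(\pi).$$
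Each $\log\pi_j$ is concave, and is $2\beta$-Lipschitz in the maximum norm. Both properties are immediate for $\tau=0$. They are preserved by Gaussian averaging, the first by Pr\'ekopa's theorem.

\emph{Step 1: a corrected function.} For $|\eta|\le10b$ and $\zeta\in R^N$, consider the equation
\begin{equation}\label{eqn:implicit}
\zeta=z+\eta\log\pi(z),
\end{equation}
with the logarithm taken coordinatewise. Since $2\beta|\eta|\le1/20$, the contraction principle gives a unique solution $z$. It is continuously differentiable in $(\tau,\eta,\zeta)$ by the implicit function theorem. Define $\tilde u_\tau(\zeta)=u_\tau(z)$.

Differentiate (\ref{eqn:implicit}) with $\zeta$ fixed and take the inner product with $\pi$. Since $\sum_j\pi_j\,d\log\pi_j=0$, we obtain $\pi^T\partial_\tau z=0$ and $\pi^T\partial_\eta z=-\sum_j\pi_j\log\pi_j\in[0,H]$. Hence
\begin{equation}\label{eqn:corr}
\partial_\tau\tilde u_\tau(\zeta)=\tfrac12{\rm tr}\{\Omega\nabla^2u_\tau(z)\},\qquad |\tilde u_\tau(\zeta)-u_\tau(\zeta)|\le|\eta|H .
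\end{equation}

\emph{Step 2: the sign of its increments.} Let $\eta=\pm10b$, and let $z$ and $z+h$ solve (\ref{eqn:implicit}) for $\zeta$ and $\zeta+\xi$. Below, $\pi$ and $\nabla^2u$ are evaluated at $z$. Put
$$\phi_j=\log\pi_j(z+h)-\log\pi_j,\qquad \mu_j=h^T\nabla\log\pi_j .$$
Then $\xi=h+\eta\phi$. This gives $\|h\|_\infty\le2b$, and so $|\phi_j|,|\mu_j|\le0.01$. Concavity gives $\phi_j\le\mu_j$.

Let $\Lambda_1=\sum_j\pi_j(\mu_j-\phi_j)$ and $\Lambda_2=\sum_j\pi_j\phi_j^2$. Because $\sum_j\pi_j\mu_j=0$ and $\sum_j\pi_je^{\phi_j}=1$,
$$\Lambda_1=-\pi^T\phi=\sum_j\pi_j(e^{\phi_j}-1-\phi_j)\le0.51\Lambda_2 .$$
Using $0\le\mu_j-\phi_j\le0.02$, we get
$$\sum_j\pi_j\phi_j\mu_j\ge\Lambda_2-0.01\Lambda_1\ge0.99\Lambda_2,\qquad \sum_j\pi_j\mu_j^2\le\Lambda_2+0.04\Lambda_1\le1.03\Lambda_2 .$$
The Taylor remainder ${\cal R}=u_\tau(z+h)-u_\tau(z)-\pi^Th-\frac12h^T\nabla^2u\,h$ equals
$$\int_0^1\sum_jh_jr_j(s)\,ds,\qquad r_j(s)=\pi_j(z+sh)-\pi_j(1+s\mu_j).$$
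The $r_j(s)$ sum to zero, and concavity gives $r_j(s)\le\pi_j(e^{s\mu_j}-1-s\mu_j)\le\pi_j\mu_j^2s^2$. Thus $\sum_j|r_j(s)|\le2s^2\sum_j\pi_j\mu_j^2$, and $|{\cal R}|\le3b\Lambda_2$.

Substituting $\xi=h+\eta\phi$ and $(\nabla^2u\,h)_j=\pi_j\mu_j$ yields
$$\tilde u_\tau(\zeta+\xi)-\tilde u_\tau(\zeta)-\pi^T\xi-\tfrac12\xi^T\nabla^2u\,\xi
={\cal R}-\eta\Big(\sum_j\pi_j\phi_j\mu_j-\Lambda_1\Big)-\tfrac12\eta^2\phi^T\nabla^2u\,\phi .$$
The bracket is at least $0.48\Lambda_2$. The last term is at most $\frac12\eta^2\beta\Lambda_2=b\Lambda_2/8$ in absolute value. Since $4.8>3+1/8$, the right side is nonpositive for $\eta=10b$ and nonnegative for $\eta=-10b$. Averaging over $\xi$ and using (\ref{eqn:corr}), we find that
\begin{equation}\label{eqn:sign}
\eta\big\{E\tilde u_\tau(\zeta+\xi)-\tilde u_\tau(\zeta)-\partial_\tau\tilde u_\tau(\zeta)\big\}\le0 .
\end{equation}

\emph{Step 3: the mean.} Let $P_t$ be an independent Poisson process with rate one. The derivative of $E\tilde u_{n-t}(a+S_{P_t})$ in $t$ is the expectation of the bounded quantity in braces in (\ref{eqn:sign}), evaluated at $\tau=n-t$ and $\zeta=a+S_{P_t}$. Integrating over $[0,n]$ for both signs of $\eta$ and using (\ref{eqn:corr}) gives
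$$|E\varphi(P_n)-\Phi|\le420bH,\qquad\mbox{where }\varphi(k)=E\max_j(a+S_k)_j .$$
By Jensen's inequality $\varphi$ is nondecreasing. Also $E\max_j(S_k)_j\le b\sqrt{2kH}$. For $1\le k\le k'$ we have $S_{k'}=(k'/k)E(S_k|S_{k'})$, so Jensen's inequality gives
$$\varphi(k')\le E\max_j\{a+(k'/k)S_k\}_j\le\varphi(k)+(k'-k)b\sqrt{2H/k}.$$
Using this for $k\ge n/2$, and $\varphi(n)-\varphi(0)\le b\sqrt{2nH}$ for $k<n/2$, we get $|\varphi(k)-\varphi(n)|\le Cb|k-n|\sqrt{H/n}$ for all $k$. Since $E|P_n-n|\le\sqrt n$, the first claim follows.

\emph{Step 4: the deviation.} Let $v_i(z)=E\Psi(z+S_{n-i})$. The $i$th Doob martingale increment of $\Psi(a+S_n)$ is $v_i(z+\xi_i)$ minus its conditional mean, where $z=a+S_{i-1}$. It is bounded by $2b$. The partial derivatives of $v_i$ are positive, sum to one, and have $2\beta$-Lipschitz logarithms. Therefore
$$\{v_i(z+\xi)-v_i(z)\}^2\le\int_0^1\sum_j\partial_jv_i(z+s\xi)(\xi)_j^2\,ds\le2\sum_j\partial_jv_i(z)(\xi)_j^2,$$
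and the conditional variance is at most $2\nu$. The martingale Bernstein inequality and the first claim complete the proof. \hfill$\Box$

Define
$$\GG_A(f)=|A|^{-1/2}\sum_{i\in A}\{L(f)-g_f(Z_i)\}.$$
For a nonempty regular set $\calG$, assign each $f$ to one of its brackets, and call the resulting nonempty cells $\calG_j$. Let $G$ be centered Gaussian with the covariance of $(\bar g_j(Z))_j$. For a function $a$ on $\calG$ that is bounded above, put
$$\Phi(a)=E\max_j\Big\{G_j+\sup_{f\in\calG_j}a(f)\Big\}.$$
This quantity does not depend on $A$. The next lemma applies equally to any regular family of functions in place of the $g_f$.

\begin{lem}\label{lem:class}
Let $\calG$ be $(\nu,b,H)$-regular, $|A|=m\le n$ and $x\ge1$.
\begin{itemize}
\item[(i)] The variable $U=\sup_\calG(\GG_A+a)$ satisfies $|EU-\Phi(a)|\le CbH/\sqrt m$. With probability at least $1-e^{-x}$,
$$|U-\Phi(a)|\le C\{\sqrt{\nu x}+b(H+x)/\sqrt m\}.$$
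\item[(ii)] With probability at least $1-e^{-x}$,
$$\sup_\calG|\GG_A|\le C\{\sqrt{\nu(H+x)}+b(H+x)/\sqrt m\}.$$
\end{itemize}
\end{lem}
\textbf{Proof of Lemma \ref{lem:class}.}
We have $nEw_j\le b$ and $E\exp\{\sum_{i\in A}w_j(Z_i)/b\}\le e$. Hence $\max_j\sum_{i\in A}w_j(Z_i)$ has mean at most $b(1+H)$, and exceeds $b(1+H+x)$ with probability at most $e^{-x}$. For $f\in\calG_j$,
$$\Big|\sqrt m\,\GG_A(f)-\sum_{i\in A}\{E\bar g_j-\bar g_j(Z_i)\}\Big|\le b+\sum_{i\in A}w_j(Z_i).$$
Part (i) now follows from Lemma \ref{lem:gauss} with sample size $m$ and offsets $\sqrt m\sup_{\calG_j}a$. Part (ii) follows from Bernstein's inequality and a union bound. \hfill$\Box$

\textbf{Proof of Theorem \ref{thm:mono}.}
In part (i) take $\calG=\calF$. For $\theta>0$ define
$$Q_A(\theta)=\sup_{f\in\calG}\{\GG_A(f)-J(f)-\theta L(f)\},$$
and write $Q(\theta)$ for the whole sample. Multiplying (\ref{eqn:min}) by $-\sqrt{|A|}$ shows that $\hat f_A$ attains $Q_A(\sqrt m)$ and $\hat f$ attains $Q(\sqrt n)$, when they belong to $\calG$.

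Put $\delta=\sqrt n-\sqrt m$, so that $\delta\ge\sqrt n/(2V)$. Evaluating each estimator at the other value of $\theta$ gives
$$Q(\sqrt m)\ge Q(\sqrt n)+\delta L(\hat f),\qquad Q_A(\sqrt n)\ge Q_A(\sqrt m)-\delta L(\hat f_A).$$
Adding these inequalities,
$$\delta\{L(\hat f)-L(\hat f_A)\}\le\{Q(\sqrt m)-Q_A(\sqrt m)\}+\{Q_A(\sqrt n)-Q(\sqrt n)\}.$$
By Lemma \ref{lem:class}(i), both $Q(\theta)$ and $Q_A(\theta)$ are close to the same number $\Phi(-J-\theta L)$. The bound on expectations gives part (i). The deviation bound, used four times with $x+\log4$, gives part (ii). \hfill$\Box$

\textbf{Proof of Theorem \ref{thm:cv}.}
Write $L_{\alpha k}=L(\hat f_{\alpha,A_k})$. Apply Theorem \ref{thm:mono}(ii), with $4y$ in place of $x$, to every $\alpha$, every $k$ and every set $\calF_\alpha(2^lt_0)$, $0\le l\le n$. The smallest of these sets that contains both $\hat f_\alpha$ and $\hat f_{\alpha,A_k}$ has level at most $t_0+2L(\hat f_\alpha)+2L_{\alpha k}$. By (c2) with $C_0$ large, and since $t_0\le\Delta_\alpha$,
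\begin{equation}\label{eqn:refit}
L(\hat f_\alpha)-L_{\alpha k}\le\tfrac1{10}\big[\epsilon\{L(\hat f_\alpha)+L_{\alpha k}\}+\Delta_\alpha\big].
\end{equation}
Next condition on the observations in $A_k$. The single function $\hat f_{\alpha,A_k}$ forms a $(\nu_\alpha(t),b_\alpha(t),1)$-regular set, with $t=\max(L_{\alpha k},t_0)$. Lemma \ref{lem:class}(ii) on the fold $I_k$, again with $4y$, gives
\begin{equation}\label{eqn:valid}
\Big|\frac Vn\sum_{i\in I_k}g_{\hat f_{\alpha,A_k}}(Z_i)-L_{\alpha k}\Big|\le\tfrac1{10}(\epsilon L_{\alpha k}+\Delta_\alpha).
\end{equation}
The total failure probability is at most $MV(n+2)e^{-4y}\le e^{-x}$.

Average (\ref{eqn:refit}) and (\ref{eqn:valid}) over $k$ and use the definition of $\hat\alpha$. For every $\alpha$,
\begin{align*}
(1-\epsilon/10)L(\hat f_{\hat\alpha})&\le(1+\epsilon/10)\bar L(\hat\alpha)+\Delta_{\hat\alpha}/10,\\
(1-\epsilon/10)\bar L(\hat\alpha)&\le(1+\epsilon/10)\bar L(\alpha)+(\Delta_\alpha+\Delta_{\hat\alpha})/10 .
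\end{align*}
The result follows because $\{(1+\epsilon/10)/(1-\epsilon/10)\}^2\le1+\epsilon$ on $[0,1]$. \hfill$\Box$

\section*{Appendix B: Proof for Theorem \ref{thm:vc}}

Throughout, $\omega\le c$ for a small constant $c$. In particular $n$ is large, $sKK_0\le n$ and $q\le n$. We write $\|u\|_2^2=E|u(W)|^2$, and use $\|\cdot\|_A$ and $\langle\cdot,\cdot\rangle_A$ for the norm and inner product averaged over the observations in $A$.

We use two further results. By Lemma 3.1 of \cite{candesplan}, the $d_1\times d_2$ matrices of rank at most $r$ and unit Frobenius norm have a $\delta$-net of size at most $(9/\delta)^{(d_1+d_2+1)r}$. By Sudakov's inequality \citep{ledoux}, $N$ centered Gaussian variables whose pairwise differences have standard deviation at least $\delta$ have expected maximum at least $c\delta\sqrt{\log N}$.

\begin{lem}\label{lem:reg}
For $t\ge\sigma^2/n$, the set $\calF_\alpha(t)$ is $(\nu(t),b(t),CH_\alpha)$-regular with
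$$\nu(t)=C(\sigma^2t+K_0t^2),\qquad b(t)=C(\sigma\sqrt{K_0t}+K_0t)\log n .$$
The family $\{|u|^2:u\in\calF_\alpha-\calF_\alpha,\ \|u\|_2=1\}$ is $(CK_0,CK_0\log n,CH_\alpha)$-regular.
\end{lem}
\textbf{Proof of Lemma \ref{lem:reg}.}
Let $f\in\calF_\alpha(t)$ have coefficient functions $\vF$. Put $h=f-f^*$ and $\Xi=\Sigma^{1/2}(\vF-\vF^*)$. By (s1), $\int_0^1|\Xi|^2\le Ct$.

Every point of $[0,1]$ lies in an interval of length $1/K_0$ contained in one knot interval. On this interval, (s3) shows that $\Xi$ is within $CRK_0^{-d}$ of a polynomial of bounded degree. Equivalence of norms for such polynomials and the choice of $K_0$ give
$$\sup|\Xi|^2\le CK_0t+CR^2K_0^{-2d}\le CK_0t .$$
Given $T$, the $\psi_1$-norm of $|h|^2$ is at most $C|\Xi(T)|^2$. Therefore
\begin{equation}\label{eqn:moments}
\big\||h|^2\big\|_{\psi_1}\le CK_0t,\qquad E|h|^4\le CK_0t^2 .
\end{equation}
The same argument gives (\ref{eqn:moments}) with $t=1$ for any function of unit norm whose coefficients are splines in the candidate space. Since $g_f=|h|^2-2\ve^Th$, condition (s2) yields
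$$Eg_f^2\le\nu(t),\qquad \|g_f\|_{\psi_1}\le b_0:=C(\sigma\sqrt{K_0t}+K_0t).$$

Fix a set $S$ of $s$ predictors. Let $\vU_S\in R^{sK}$ collect their products with the B-splines, transformed linearly so that $E\vU_S\vU_S^T={\bf I}$. A member of $\calF_\alpha$ supported on $S$ has the form $\Theta^T\vU_S$, where $\Theta$ has rank at most $r$, and its $L_2$-norm is $|\Theta|$. The members of $\calF_\alpha(t)$ supported on $S$ differ from any one of them by matrices of rank at most $2r$ and norm at most $2\sqrt t$. They can therefore be split into $\exp\{Cr(sK+q)\log n\}$ cells of diameter $\delta\sqrt t$, where $\delta$ is a small constant times $n^{-2}$. Over all $S$ there are at most $\exp(CH_\alpha)$ cells.

Choose $f_j$ in each cell. For $f$ in the same cell, $|f-f_j|\le\chi:=\delta\sqrt t\,|\vU_S|$. By (\ref{eqn:moments}) applied to the coordinates of $\vU_S$, we have $\|\chi\|_{\psi_2}\le C\delta\sqrt{tsKK_0}\le C\delta\sqrt{tn}$. Hence
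$$|g_f-g_{f_j}|\le w:=\chi(2|\ve|+2|f_j-f^*|+\chi),\qquad\|w\|_{\psi_1}\le b_0/n .$$
Let $b=2b_0\log(en)$, let $\bar g_j$ be $g_{f_j}$ clipped to $[-b,b]$, and let $w_j=w+|g_{f_j}-\bar g_j|$. Clipping does not increase the variance. Moreover
$$Ee^{2w/b}\le2^{1/n}\le1+1/n,\qquad Ee^{2|g_{f_j}-\bar g_j|/b}\le1+Ee^{(|g_{f_j}|-b)/b_0}\le1+2(en)^{-2}.$$
Convexity gives $Ee^{w_j/b}\le1+1/n$, which proves the first claim. For later use, the inequality $z^2\le2e^z$ for $z\ge0$ also gives
\begin{equation}\label{eqn:clip}
E(g_{f_j}-\bar g_j)^2\le b_0^2/n^2 .
\end{equation}
The second claim follows from the same construction with $\ve=0$, $f^*=0$, $t=1$, and with $2s$ and $2r$ in place of $s$ and $r$. \hfill$\Box$

\begin{lem}\label{lem:fit}
Fix $\alpha$ and $A$ with $|A|\ge n/2$, and put $D_\alpha=r\max(sK,q)$. With probability at least $1-e^{-3y}$, we have $L(\hat f_{\alpha,A})\le2^n\sigma^2/n$ and, if $J_\alpha=0$,
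\begin{gather}
L(\hat f_{\alpha,A})\le C\inf_{\calF_\alpha}L+\frac{C\sigma^2}n\{r(sK+q)+s\log(ep/s)+y\},\label{eqn:upper}\\
\frac{\sigma^2D_\alpha^2}{nH_\alpha}\le C\Big\{L(\hat f_{\alpha,A})+\frac{\sigma^2y}n\Big\}.\label{eqn:lower}
\end{gather}
\end{lem}
\textbf{Proof of Lemma \ref{lem:fit}.}
We drop the index $\alpha$. Each of the finitely many events below is taken with failure probability $e^{-6y}$.

By Lemmas \ref{lem:class}(ii) and \ref{lem:reg},
\begin{equation}\label{eqn:iso}
\tfrac12\|u\|_2^2\le\|u\|_A^2\le2\|u\|_2^2\qquad\mbox{for all }u\in\calF-\calF .
\end{equation}
Comparing the criterion at $\hat f_A$ with its value at zero gives $\|\hat f_A\|_A\le2\|\vY\|_A$. We have $E|\vY|^2\le C(R^2+q\sigma^2)\le C\sigma^2n^{2d+1}$. Markov's inequality and (\ref{eqn:iso}) thus give $L(\hat f_A)\le Ce^{6y}n^{2d+1}\sigma^2$. This proves the first claim, since $y\le cn$.

\emph{Proof of (\ref{eqn:upper}).} Choose $f_0\in\calF$ with $L(f_0)\le t:=\inf_\calF L+\sigma^2/n$. By (\ref{eqn:moments}), clipping as above, and Lemma \ref{lem:class}(ii), we have $\|f_0-f^*\|_A^2\le Ct$. Since $\hat f_A$ is a least squares fit,
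$$\|\hat f_A-f_0\|_A\le2\|f_0-f^*\|_A+2\sup\{\langle\ve,u\rangle_A:u\in\calF-\calF,\ \|u\|_A=1\}.$$
Condition on the covariates and fix a support of size $\min(2s,p)$. After orthonormalizing the design, $u$ is represented by a unit matrix of rank at most $2r$, with at most $2sK$ rows and $q$ columns. For each such matrix, $\langle\ve,u\rangle_A$ is sub-Gaussian with scale $C\sigma/\sqrt n$.

The supremum over these matrices is at most twice the maximum over a $1/4$-net. Indeed, the approximation error is a sum of two orthogonal matrices of rank at most $2r$, whose norms add up to at most $\sqrt2/4$. A union bound over nets and supports, followed by (\ref{eqn:iso}), gives (\ref{eqn:upper}).

\emph{Proof of (\ref{eqn:lower}).} Put
$$t_1=\frac{c_1\sigma^2D^2}{nH},\qquad t_2=\frac{c_2\sigma^2D}n,$$
for small constants $c_1\le c_2$ chosen below. Since $D\le H$, we have $t_1\le t_2$. We may assume that $D^2/H\ge C_1y$ for a large constant $C_1\ge1/c_1$, as otherwise (\ref{eqn:lower}) is trivial. Then $D\ge C_1y$ and $t_1\ge\sigma^2/n$. It suffices to show that $\hat f_A\notin\calF(t_1)$, so we may also assume that some $f_0\in\calF(t_1)$ exists.

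Since $K_0t_2\le\sigma^2$, we have $\nu(t)\le C\sigma^2t$ and $b(t)\le C\sigma\sqrt{K_0t}\log n$ for $t\le4t_2$. Lemma \ref{lem:class}(ii) and $L\ge0$ give
\begin{equation}\label{eqn:near}
\sup_{f\in\calF(t_1)}\ \sum_{i\in A}\{-g_f(Z_i)\}\le C\sigma\sqrt{nt_1H}=C\sqrt{c_1}\,\sigma^2D .
\end{equation}

Factor the coefficient matrix of $f_0$, on a support of size $s$, as the product of an $sK\times r$ matrix and an $r\times q$ matrix. Either factor can be taken to have rank $r$, and can then be held fixed while the other varies. Thus $\calF$ contains a linear space of dimension $D$ through $f_0$. In this space, the ball of radius $\sqrt{t_2}$ around $f_0$ contains a set $\cal P$ of $2^D$ points with mutual distances at least $\sqrt{t_2}/2$.

We have ${\cal P}\subseteq\calF(4t_2)$. Giving each point its own clipped bracket makes $\cal P$ a $(\nu(4t_2),b(4t_2),D)$-regular set. For distinct $f,f'\in\cal P$, conditioning on $W$ and using (s2) gives
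$${\rm Var}(g_f-g_{f'})\ge4E\{\ve^T(f-f')\}^2\ge\sigma^2t_2/\kappa .$$
By (\ref{eqn:clip}), clipping changes this standard deviation by at most $C\sigma\sqrt{t_2/n}$. Sudakov's inequality therefore gives $\Phi(0)\ge c'\sigma\sqrt{t_2D}$ for the set $\cal P$, where $c'>0$ does not depend on $c_1$ or $c_2$. The error in Lemma \ref{lem:class}(i) is at most $C\sigma\sqrt{t_2}(\sqrt y+\sqrt{\omega D})$. This is less than half of the lower bound when $C_1$ is large and $\omega$ is small. Consequently
$$\max_{f\in\cal P}\ \sum_{i\in A}\{-g_f(Z_i)\}\ge\frac{c'}3\sigma\sqrt{nt_2D}-4nt_2=\Big(\frac{c'}3\sqrt{c_2}-4c_2\Big)\sigma^2D .$$
Choose $c_2$ so that the bracket is positive, and then $c_1$ so that this bound exceeds (\ref{eqn:near}). The least squares fit then cannot lie in $\calF(t_1)$. \hfill$\Box$

\textbf{Proof of Theorem \ref{thm:vc}.}
With probability at least $1-e^{-x}$, Lemma \ref{lem:fit} holds for all $\alpha$, on the whole sample and on all training sets. Take $t_0=\sigma^2/n$. Then the proviso in Theorem \ref{thm:cv} holds, and (c1) follows from Lemma \ref{lem:reg}. The left side of (c2) is at most a constant times
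$$V\sigma\sqrt{ty/n}+\sqrt\omega\,t+\sigma\sqrt{t\omega(H_\alpha+y)/n}.$$
When $\omega\le c\epsilon^2$, the inequality of arithmetic and geometric means shows that (c2) holds with $\epsilon/4$ in place of $\epsilon$ and with
$$\Delta_\alpha=\frac{C\sigma^2(V^2y+\omega H_\alpha)}{\epsilon n}.$$
Theorem \ref{thm:cv} now gives part (i).

For part (ii), note that $H_\alpha\le3D_\alpha\log(np)$, so that $\omega H_\alpha\le9c\epsilon^2D_\alpha^2/H_\alpha$. If $c$ is small, (\ref{eqn:lower}) gives
$$\Delta_\alpha\le\frac{C\sigma^2V^2y}{\epsilon n}+\frac\epsilon8\min\{L(\hat f_\alpha),\bar L(\alpha)\}.$$
Substituting this into Theorem \ref{thm:cv},
$$(1-\epsilon/8)L(\hat f_{\hat\alpha})\le(1+3\epsilon/8)\min_\alpha\bar L(\alpha)+\frac{C\sigma^2V^2y}{\epsilon n},$$
which implies (ii). Part (iii) follows from (ii) with $\epsilon=1$ and from (\ref{eqn:upper}) on the training sets. \hfill$\Box$

\end{document}
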